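# Chirality Ordering of Stacked Spin Liquids Beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a stack of identical, time reversal invariant spin-1/2 planes, such as frustrated Heisenberg planes, coupled by an antiferromagnetic exchange $J_\perp$. We prove that any state in which the chiralities of adjacent planes fail to cancel, by an amount $m$, lies above equilibrium in free energy by at least ${\rm const}\times J_\perp^3m^2/\ln^6(2/m)$ per site. The bound holds for every $J_\perp>0$, uniformly in the size of the system and down to zero temperature. The powers of $J_\perp$ and $m$ are both optimal. It follows that chirality, if present, alternates from plane to plane in every periodic equilibrium state.

---

The chiral spin liquid (CSL) of Kalmeyer and Laughlin [1] and of Wen, Wilczek and Zee [2] breaks parity ($P$) and time reversal ($T$) within a plane. Whether a layered crystal shows this breaking in the bulk depends on how the planes are stacked. Adjacent planes may have the same chirality, which is called ferromagnetic (FM) ordering, or opposite chiralities, which is called antiferromagnetic (AFM) ordering. The choice is made by the weak coupling between them.

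The existing answers rest on expansions about an assumed state, and they disagree. Rojo, Canright and Leggett [3] found AFM ordering for planes of anyons coupled by a scalar potential. For an antiferromagnetic exchange coupling, Gaitonde, Jatkar and Rao [4] perturbed the mean field CSL and reported FM ordering at third order. They concluded that CSL models predict bulk $P$ and $T$ violation. Cassanello and Fradkin [5] instead obtained AFM ordering, for either sign of the exchange, from a large-$N$ expansion of a continuum theory.

In this letter we settle the antiferromagnetic case for the spin Hamiltonian itself. Our starting point is reflection positivity [6]. Reflections within a plane have been used to constrain frustrated magnets by Tomboulis [7] and by Zhang and Paul [8]. Reflection positivity has also been extended to energy-minimising states of the square lattice Heisenberg model [9] and to periodic Gibbs states of classical models [10]. Positivity alone gives no cost for FM ordering, since it holds equally at $J_\perp=0$, where all stackings are degenerate. Gaussian domination [6] does give a cost, but for operators linear in the spins, whereas the chirality is cubic. We prove a version of Gaussian domination for such composite operators. The closest technique we know is that of Mishra and Senthilkumar [9], who bound sums of spin currents by inserting bounded phases into a positive path representation.

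Let there be an even number $L$ of planes, stacked periodically, each with $N$ spins $S=1/2$. The Hamiltonian is
$$
H=\sum_{n=1}^{L}H_0(\mathbf S_{\cdot,n})+J_\perp\sum_{n=1}^{L}\sum_i \mathbf S_{i,n}\cdot\mathbf S_{i,n+1}. \tag{1}
$$
Here $H_0$ is any sum of local Hermitian terms, each invariant under the antiunitary time reversal $\theta$, with $\theta\mathbf S\theta^{-1}=-\mathbf S$. The $J$-$J'$ model of Ref. [4], with arbitrary $J$ and $J'$, is an example. Fix a family of triangles $t=(i,j,k)$, the same in every plane. A triangle and its copy in the next plane form a *prism* $x=(t,n)$, for which we define
$$
Q_x=\chi_{t,n}+\chi_{t,n+1},\qquad \chi_{t,n}=\mathbf S_{i,n}\cdot\mathbf S_{j,n}\times\mathbf S_{k,n}. \tag{2}
$$
Thus $\|Q_x\|=\sqrt3/2$, and $\langle Q_x\rangle$ vanishes for AFM ordering.

We call the terms of $H$ and the prisms *elements*, each vertical bond being one term. We assume that an element shares spins with at most $D$ others. Let $W$ be an upper bound on $J_\perp$, on the norms of the terms, and on the temperature $1/\beta$. The positive constants $c$ and $C$ below depend only on $D$.

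Perturbation theory already indicates the answer. Take two finite planes, each governed by a spin rotation invariant Hamiltonian $H_+$ or by $H_-=\theta H_+\theta^{-1}$. Suppose that $H_+$ has a nondegenerate singlet ground state $|+\rangle$ of energy zero. Summing over repeated spin indices, put
$$
g_{ij}(\tau)=\langle+|S_i^\alpha e^{-\tau H_+}S_j^\alpha|+\rangle,\qquad
g_{ijk}(\tau,\tau')=\epsilon_{\alpha\mu\nu}\langle+|S_i^\alpha e^{-\tau H_+}S_j^\mu e^{-\tau'H_+}S_k^\nu|+\rangle. \tag{3}
$$
By rotation invariance, the unsummed correlators are $\delta_{\alpha\mu}g_{ij}/3$ and $\epsilon_{\alpha\mu\nu}g_{ijk}/6$. The first order energy vanishes. Write the energy denominators as integrals over $\tau,\tau'>0$, and label the planes 1 and 2. The second and third order energies are then
$$
-\frac{J_\perp^2}{3}\sum_{ij}\int g^{(1)}_{ij}g^{(2)}_{ij}\qquad\text{and}\qquad\frac{J_\perp^3}{6}\sum_{ijk}\iint g^{(1)}_{ijk}g^{(2)}_{ijk}.
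$$
Time reversal sends $g_{ij}$ to $g_{ij}^*$ and $g_{ijk}$ to $-g_{ijk}^*$. Since the energies are real,
$$
E_{FM}-E_{AFM}=\frac{2J_\perp^2}{3}\sum_{ij}\int({\rm Im}\,g_{ij})^2+\frac{J_\perp^3}{3}\sum_{ijk}\iint({\rm Re}\,g_{ijk})^2+O(J_\perp^4). \tag{4}
$$

The first term is the spin analogue of the second order result of Rojo and Leggett [3]. Because $g_{ij}^*=g_{ji}$, it vanishes when any two sites are interchanged by a symmetry. For the square lattice CSL this symmetry is a rotation by $\pi$. The second sum is strictly positive in a chiral state, since $g_{ijk}(0,0)$ is the chirality.

Eq. (4) applies in particular to the mean field Hamiltonians of Ref. [4], and it gives the sign opposite to the one reported there. It also shows that a weak *ferromagnetic* exchange between such planes favours FM ordering, in contrast to the large-$N$ result [5].

We now drop the expansion and all assumptions on the state of the planes. For a density matrix $\rho$ of the whole stack, let $F(\rho)={\rm Tr}\,\rho H+\beta^{-1}{\rm Tr}\,\rho\ln\rho$. Its minimum is $F_0=-\beta^{-1}\ln Z$, with $Z={\rm Tr}\,e^{-\beta H}$. Our main result is the following.

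*Let $J_\perp>0$ and $0<\beta\le\infty$. For any density matrix $\rho$ and any nonempty set $\mathcal C$ of prisms, let $m=|\mathcal C|^{-1}\sum_{x\in\mathcal C}|{\rm Tr}\,\rho Q_x|$. Then*
$$
F(\rho)-F_0\ \ge\ c\,|\mathcal C|\,\frac{J_\perp^3}{W^2}\,\frac{m^2}{\ln^6(2/m)}. \tag{5}
$$

It suffices to treat finite $\beta$, since $\beta=\infty$ follows by a limit. Put
$$
y=(3eD\,2^{D+1})^{-1},\qquad \kappa=y/8,\qquad C_1=74/\kappa^2 .
$$
Suppose first that the prisms of $\mathcal C$ are disjoint. Choose signs $\sigma_x=\pm1$ and set $Q=\sum_{x\in\mathcal C}\sigma_xQ_x$. We shall show that, for every integer $q\ge1$ and $0<h\le W/2q$,
$$
-\frac1\beta\ln{\rm Tr}\,e^{-\beta(H-hQ)}\ \ge\ F_0-|\mathcal C|\Big(16\,q2^{-q}h+C_1\frac{q^6W^2}{J_\perp^3}h^2\Big). \tag{6}
$$

Eq. (5) follows from this. The left side of (6) is at most $F(\rho)-h\,{\rm Tr}\,\rho Q$, and we take $\sigma_x$ to be the sign of ${\rm Tr}\,\rho Q_x$. An arbitrary $\mathcal C$ splits into at most $D+1$ families of disjoint prisms. Adding their inequalities gives
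$$
(D+1)\,[F(\rho)-F_0]\ \ge\ |\mathcal C|\Big(hm-16\,q2^{-q}h-C_1\frac{q^6W^2}{J_\perp^3}h^2\Big).
$$
For $m>0$, take the least $q$ with $32\,q2^{-q}\le m$, so that $q\le C\ln(2/m)$. Take $h=mJ_\perp^3/(4C_1q^6W^2)$, which is in the allowed range. The right side is then at least $|\mathcal C|hm/4$, which gives (5).

To prove (6), we first write $Z$ in terms of a transfer operator along the stack. A *history* $\omega$ is a finite set of events $(\tau,i,\alpha)$, consisting of a time $\tau\in[0,\beta]$, a site and a spin component. Histories are integrated with the finite measure
$$
\int d\omega=\sum_{r\ge0}\frac{J_\perp^r}{r!}\sum_{i_1\alpha_1\dots i_r\alpha_r}\int d\tau_1\cdots d\tau_r .
$$
For events with $\tau_1<\dots<\tau_r$, define the single-plane trace and the kernel
$$
Y(\omega)={\rm tr}\big[e^{-\tau_1H_0}S^{\alpha_1}_{i_1}e^{-(\tau_2-\tau_1)H_0}\cdots S^{\alpha_r}_{i_r}e^{-(\beta-\tau_r)H_0}\big],\qquad
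K(\omega,\omega')=(-1)^{|\omega|}\,Y(\omega\cup\omega'). \tag{7}
$$
Time reversal gives $Y(\omega)^*=(-1)^{|\omega|}Y(\omega)$, so $K$ is Hermitian. Its kernel is bounded, so $K$ is a Hilbert-Schmidt operator on $L^2(d\omega)$.

The Dyson series in $J_\perp$ assigns one history to each gap between planes, and reads $Z={\rm Tr}\,K^L$. As $L$ is even, $Z=\|K\|_L^L$, where $\|\cdot\|_L$ is the Schatten norm. Hölder's inequality therefore gives, for any bounded operators $U_n$,
$$
|{\rm Tr}(KU_1KU_2\cdots KU_L)|\ \le\ Z\prod_n\|U_n\| . \tag{8}
$$
Here $U_n$ sits in the gap between planes $n$ and $n+1$. The first argument of its kernel is the history seen by plane $n$. The second is the history seen by plane $n+1$, with a factor $-1$ for each event.

The key observation is that an *anti-Hermitian* operator on histories can represent the Hermitian operator $Q_x$. Fix a prism $x$ on the triangle $(i,j,k)$, and a time interval $I$ of length $u$. The space $L^2(d\omega)$ is the tensor product of a factor for the events on these three sites during $I$ and a factor for all other events.

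In the first factor, let $\phi_0$ be the indicator function of the empty history. Let $\phi_1$ equal $\epsilon_{\alpha\mu\nu}$ on histories consisting of exactly three events $(\tau_1,i,\alpha)$, $(\tau_2,j,\mu)$, $(\tau_3,k,\nu)$, and let it vanish otherwise. These functions are orthogonal, with $\|\phi_0\|=1$ and $\|\phi_1\|^2=6(J_\perp u)^3$. Hence
$$
B_x(I)=(J_\perp u)^{-3}\big(|\phi_1\rangle\langle\phi_0|-|\phi_0\rangle\langle\phi_1|\big)\otimes1 \tag{9}
$$
is anti-Hermitian, with norm $\sqrt6\,(J_\perp u)^{-3/2}$.

Place $B_x(I)$ in gap $n$ and resum the Dyson series. The effect is to switch off the three vertical bonds of $x$ during $I$, and to insert into the time-ordered product
$$
\frac1{u^3}\int_{I^3}d\tau_1d\tau_2d\tau_3\;\epsilon_{\alpha\mu\nu}\Big[S^\alpha_{i,n}(\tau_1)S^\mu_{j,n}(\tau_2)S^\nu_{k,n}(\tau_3)+(n\to n+1)\Big]. \tag{10}
$$
The time arguments indicate where each operator is placed. The minus sign in (9) has been cancelled by the factor $(-1)^3$ of plane $n+1$.

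As $u\to0$ the insertion (10) tends to $Q_x$, but the norm of (9) diverges. We therefore reach $u=0$ by Richardson extrapolation. Since $\beta W\ge1$, we can choose a power of two, $p$, such that $\delta=\beta/2p$ obeys $\kappa/2<\delta W\le\kappa$. For $l=1,\dots,q$, let
$$
u_l=\delta\,\frac{l^2}{q^2},\qquad w_l=2(-1)^{l-1}\binom{2q}{q+l}\Big/\binom{2q}{q}. \tag{11}
$$
Then $|w_l|\le2$. Moreover $\sum_lw_lu_l^r$ equals $1$ for $r=0$ and vanishes for $0<r<q$, because the central difference of order $2q$ annihilates $l^{2r}$. The operator $B_x=\sum_lw_lB_x([0,u_l])$ is anti-Hermitian, and
$$
\|B_x\|\le2\sqrt6\,\zeta(3)\,q^3(J_\perp\delta)^{-3/2}\le b\equiv6q^3(J_\perp\delta)^{-3/2}. \tag{12}
$$
For real $s$ we thus have $\|1+s\sigma_xB_x\|\le(1+s^2b^2)^{1/2}$. There is no term linear in $s$.

Divide $[0,\beta]$ into $2p$ slices of length $\delta$. In each odd slice insert a time translate of $1+s\sigma_xB_x$ for every $x\in\mathcal C$. In each even slice insert its mirror image in time. Within a gap these operators act on different tensor factors, and we take $U_n$ to be their product.

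On resummation, an odd slice yields an operator $M(s)$ on the spins. Explicitly, $M(s)$ is a sum over subsets of $\mathcal C$, and over one index $l$ for each prism of the subset. Each summand is the time-ordered exponential of $-H$ on $[0,\delta]$, modified at the selected prisms. A selected prism contributes a factor $s\sigma_xw_l$, has its vertical bonds switched off during $[0,u_l]$, and carries the insertion (10) on that interval.

All coefficients are real and all factors Hermitian, so an even slice yields $M(s)^\dagger$. The trace in (8) is therefore ${\rm Tr}(MM^\dagger)^p$, and
$$
\|M(s)\|_{2p}\ \le\ Z^{1/2p}\exp\big(|\mathcal C|s^2b^2/2\big). \tag{13}
$$

We next compare $M(s)$ with $e^{sQ}e^{-\delta H}$. Define $R(s)=M(s)\,e^{\delta H}e^{-sQ}$ and $s_0=\kappa/q$. We claim that $R(s)$ is invertible for $0\le s\le s_0/2$, with
$$
\ln\|R(s)^{-1}\|\ \le\ 2|\mathcal C|\big(8q2^{-q}s+s^2/s_0^2\big). \tag{14}
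$$
This involves only the short time $\delta$, so it can be proved by a convergent cluster expansion at any temperature.

Let $s$ be complex, with $|s|\le s_0$. For a set $A$ of elements, taken from the terms of $H$ and the prisms of $\mathcal C$, define $R_A$ in the same way as $R$ but retaining only the elements of $A$. Then $R_A$ acts only on the spins of these elements, and it factorises over the connected components of $A$. It equals $1$ if $s=0$ or if $A$ contains no prism. Put
$$
\tilde R_A=\sum_{A'\subset A}(-1)^{|A\setminus A'|}R_{A'},\qquad\text{so that}\qquad R_A=\sum_{A'\subset A}\tilde R_{A'} .
$$
The operators $\tilde R_A$ factorise in the same way.

Expand the three factors of $R_A$ in powers of all the elements. Then $\tilde R_A$ collects the contributions in which every element of $A$ occurs at least once. In the resulting norm bound, a term of $H$ contributes a factor at most $e^{2\delta W}-1$; switching it off only restricts its time integrals. The spin operators in (10) contribute at most $3/2$, and $\sum_l|w_l|\le2q$. A prism therefore contributes at most $(1+3q|s|)e^{|s|}-1$. Both factors are at most $e^{4\kappa}-1\le y$, so
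$$
\|\tilde R_A\|\le y^{|A|}. \tag{15}
$$

We now show, by an operator version of Dobrushin's induction [11], that every $R_A$ is invertible and that
$$
\|R_AR_{A\setminus a}^{-1}-1\|\le\tfrac12\qquad(a\in A). \tag{16}
$$
Separating off the connected component $\Gamma$ which contains $a$, we have
$$
R_AR_{A\setminus a}^{-1}-1=\sum_{a\in\Gamma\subset A}\tilde R_\Gamma\,R_{A\setminus\bar\Gamma}\,R_{A\setminus a}^{-1}, \tag{17}
$$
where $\bar\Gamma$ consists of $\Gamma$ and all elements that overlap it. The product $R_{A\setminus\bar\Gamma}R_{A\setminus a}^{-1}$ telescopes into at most $(D+1)|\Gamma|$ factors $R_{A'\setminus a'}R_{A'}^{-1}$ with $|A'|<|A|$. By the induction hypothesis each has norm at most $2$.

In a graph of degree at most $D$, at most $(eD)^{r-1}$ connected sets of size $r$ contain a given vertex [12]. The norm of (17) is thus at most $\sum_{r\ge1}(eD\,2^{D+1}y)^r=1/2$. This proves (16), and with it the invertibility of $R_A$.

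Start from the set of all terms of $H$, for which $R_A=1$, and add the prisms one at a time. This writes $R$ as a product of $|\mathcal C|$ factors $1+\xi_x(s)=R_AR_{A\setminus x}^{-1}$. Each $\xi_x$ is analytic and bounded by $1/2$ for $|s|\le s_0$, and $\xi_x(0)=0$. To first order in $s$ the prisms contribute additively, so
$$
\xi_x'(0)=\sigma_x\Big[\sum_lw_l\Phi_x(u_l)-Q_x\Big]. \tag{18}
$$
Here $\Phi_x(u)$ is the time-ordered exponential on $[0,u]$, with the vertical bonds of $x$ switched off and with the insertion (10), multiplied on the right by $e^{uH}$. Rescaling all times by $u$ shows that $\Phi_x$ is an entire function of $u$, with $\Phi_x(0)=Q_x$.

Expand $\Phi_x$ over sets $A$ of terms of $H$, as above. Only sets for which $A\cup\{x\}$ is connected contribute, since on any other component the two exponentials cancel. For complex $|u|\le2\delta$, each term of $H$ gives a factor at most $e^{4\delta W}-1\le y$. Hence $\|\Phi_x(u)\|\le\frac32\sum_{r\ge0}(eDy)^r\le2$.

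By Cauchy's estimate, the $r$th Taylor coefficient of $\Phi_x$ has norm at most $2(2\delta)^{-r}$. The weights (11) remove the orders $r<q$ from (18), which leaves
$$
\|\xi_x'(0)\|\le2q\sum_{r\ge q}2\cdot2^{-r}=8q2^{-q}.
$$
Cauchy's estimate in $s$ now gives $\|\xi_x(s)\|\le8q2^{-q}s+s^2/s_0^2$ for $0\le s\le s_0/2$. Since $\|(1+\xi)^{-1}\|\le e^{2\|\xi\|}$ when $\|\xi\|\le1/2$, the claim (14) follows.

Finally, we use the Golden-Thompson inequality [13] in the form ${\rm Tr}\,e^{X+X'}\le{\rm Tr}(e^{X/p}e^{X'/p})^p$, valid for Hermitian $X,X'$ and $p$ a power of two. Set $s=\delta h$, which is at most $s_0/2$. Then
$$
{\rm Tr}\,e^{-\beta(H-hQ)}\ \le\ \|e^{sQ}e^{-\delta H}\|_{2p}^{2p}\ \le\ \|R(s)^{-1}\|^{2p}\,\|M(s)\|_{2p}^{2p}. \tag{19}
$$
Insert (13) and (14), take logarithms and divide by $\beta=2p\delta$. The left side of (6) is then at least
$$
F_0-|\mathcal C|\Big[16\,q2^{-q}h+\delta\big(b^2/2+2/s_0^2\big)h^2\Big].
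$$
Using $\kappa/2<\delta W\le\kappa$ and $J_\perp\le W$, the coefficient $\delta(b^2/2+2/s_0^2)$ is at most $(72+2)q^6W^2/(\kappa^2J_\perp^3)$. This is (6), and the proof of (5) is complete.

Eq. (5) has three direct consequences. The first concerns stacking faults. Suppose that $r$ pairs of adjacent planes have the same chirality, of magnitude $\chi_0$, on a number of triangles proportional to $N$. Taking $\mathcal C$ to be the corresponding prisms shows that the state lies above equilibrium by at least a constant times
$$
rN\,\frac{J_\perp^3\,\chi_0^2}{W^2\ln^6(1/\chi_0)}.
$$
Even a single fault thus costs a free energy proportional to its area.

The second concerns the response to a uniform chiral field. Let $\rho_h$ be the Gibbs state, or any ground state, of $H-h\sum_{t,n}\chi_{t,n}$, and let $\bar\chi$ be its mean chirality per triangle. Take $\mathcal C$ to contain all prisms. Comparison with a $\theta$-invariant equilibrium state of $H$ gives $F(\rho_h)-F_0\le|\mathcal C|h\bar\chi$. Also $m\ge2|\bar\chi|$, and the right side of (5) increases with $m$. With $\hat h=|h|W^2/J_\perp^3$, we obtain $|\bar\chi|\le C\hat h\ln^6(1/|\bar\chi|)$. Treating $|\bar\chi|\ge\hat h$ and $|\bar\chi|<\hat h$ separately gives
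$$
|\bar\chi|\ \le\ C\,\hat h\,\ln^6\big(2+1/\hat h\big). \tag{20}
$$
This is uniform in the volume, so no net chirality survives when $h\to0$ after the thermodynamic limit.

The third concerns the infinite crystal with periodic $H_0$. Consider any periodic equilibrium state, meaning a periodic state that minimises the free energy per site, or the energy per site at zero temperature [14]. Restrict it to a large box with an even number of planes. Closing the stack changes the Hamiltonian only by surface terms, so $F(\rho)-F_0$ is of smaller order than the volume. Apply (5) to the translates of one prism under the periods of the state. These have positive density, and therefore
$$
\langle\chi_{t,n+1}\rangle=-\langle\chi_{t,n}\rangle\qquad\text{for every }t\text{ and }n. \tag{21}
$$

The same proof applies to any product $O$ of $k$ spin components on distinct sites of a plane. One takes $\phi_1$ to be the indicator function of the corresponding $k$ events, and replaces $(J_\perp u)^{-3}$ in (9) by $(J_\perp u)^{-k}$. Then $Q_x$ becomes $O_n-(-1)^kO_{n+1}$, and $b$ can be taken as $2q^{k+1}(J_\perp\delta)^{-k/2}$. The other estimates are unchanged. Eq. (5) holds with $J_\perp^k/W^{k-1}$ and $\ln^{2k+2}(2/m)$, and with $c$ depending also on $k$. Such products, with the identity, span the local operators of a plane. Hence *in every periodic equilibrium state, the state of each plane is the time reverse of that of its neighbours.*

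The powers in (5) cannot be improved. In a finite system at nonzero temperature, the Gibbs state of $H-hQ_x$ has $m$ of order $h$ and excess free energy of order $h^2$. This rules out any power of $m$ below two.

For the power of $J_\perp$, take $L=2$ and let each plane consist of two groups of four spins. A group has two singlets $|\pm\rangle$, interchanged by $\theta$, in which its first three spins have chirality $\pm\sqrt3/4$. Let $H_0$ be $-W$ times the projector onto $|{++}\rangle$ and $|{--}\rangle$. A product of at most three spin operators cannot connect these two states, because one of the groups is acted on at most once. Degenerate perturbation theory is therefore diagonal through third order, and (4) applies with the coupling $2J_\perp$.

All excited states of this plane have the same energy, so $g_{ij}$ is real and the splitting is exactly of order $J_\perp^3$. There is thus a state with $m\to\sqrt3/2$ and excess energy $O(J_\perp^3)$. For small negative $J_\perp$ the FM states of this example are the lower ones, so the sign of the coupling is essential. We do not know whether the logarithm in (5) can be removed.

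Since we have worked with the physical spins, no gauge field or mean field fluctuations have been neglected. The result does have limits. It does not decide whether a given $H_0$ has a chiral phase, and the constant $c$ is too small for numerical estimates. It assumes that the spins of adjacent planes lie directly above one another, and it does not cover mobile holes or observables that involve several planes.

For the stacked $J$-$J'$ model, however, the conclusion is definite. An antiferromagnetic interplanar exchange of any strength forces the chirality to alternate, at every temperature. The absence of a net chirality in bulk measurements is therefore just what this model predicts if its planes are chiral spin liquids, and it cannot be used, as it was in Ref. [4], to argue against them.
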